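\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathscr B}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

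\title[Rough parabolic equations without doubling of variables]{Rough parabolic equations\\ without doubling of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hocquet and Hofmanov\'a on nondegenerate linear parabolic equations driven by geometric rough paths. Existence, uniqueness, the It\^o formula for the square, the energy bound and stability are obtained under the original hypotheses. Instead of doubling the variables, we multiply a weak solution by the solution of an equation with mollified noise coefficients. The error made by mollifying gains two derivatives, uniformly in the mollification parameter, and vanishes in the limit. The resulting product formula gives both uniqueness and the It\^o formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The energy method for a parabolic equation consists in multiplying the equation by its own solution. In the classical theory this is legitimate, because solutions and test functions have the same regularity in space. It ceases to be so when a transport term is driven by a rough path. Test functions must then have three derivatives, whereas the solution has one, and only for almost every time. The main task in a variational theory of rough PDEs is to bridge this gap.

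\medskip
\paragraph{\bfseries The equation and the known proofs.}
Hocquet and Hofmanov\'a \cite{HH} established well-posedness in the energy space for
\begin{equation}\label{eq}
\dd u=A_tu\,\dd t+(\sigma_k\cdot\nabla+\nu_k)u\,\dd\Z^k\quad\text{on }[0,T]\times\R^d,\qquad u_0\in L^2 .
\end{equation}
Here $A_t$ is an elliptic operator in divergence form with measurable coefficients, $\sigma_k\in W^{3,\infty}$, $\nu_k\in W^{2,\infty}$, and $\Z$ is a geometric rough path of finite $1/\alpha$-variation with $\alpha\in(1/3,1/2]$.

Their proof follows Bailleul--Gubinelli \cite{BG} and Deya--Gubinelli--Hofmanov\'a--Tindel \cite{DGHT} in doubling the variables. One derives an equation for $u(x)u(y)$, blows up a neighbourhood of the diagonal, and bounds the transformed driver and drift uniformly. One also builds smoothing operators that respect the constraint on the supports, and finally passes to the diagonal. This occupies Sections 5 and 6 and two appendices of \cite{HH}. The later treatments of comparable regularity known to us use the same scheme; see Hocquet--Nilssen \cite{HN}, Galeati--Leahy--Nilssen \cite{GLN} and Nilssen--Vean \cite{NV}.

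Duality is a more elementary way to prove uniqueness. It was used by Diehl--Friz--Stannat \cite{DFS}, Friz--Nilssen--Stannat \cite{FNS} and, for pure transport, Bellingeri--Djurdjevac--Friz--Tapia \cite{BDFT}. In these works the dual equation must have a regular solution, and so the coefficients must be much smoother. For instance, the uniqueness theorem of \cite{FNS}, which is the closest to our approach, requires $C^6_b$ diffusion and noise coefficients.

\medskip
\paragraph{\bfseries Duality with mollified noise.}
We show that duality works under the hypotheses of \cite{HH}. Let $\sigma^\eps,\nu^\eps$ be mollifications at scale $\eps$, and let $\Lambda$ be a Fourier multiplier comparable to $(1+\eps|\xi|)^3$. We solve
\begin{equation}\label{intro:reg}
\dd w=A_tw\,\dd t+\Lambda(\sigma^\eps_k\cdot\nabla+\nu^\eps_k)\Lambda^{-1}w\,\dd\Z^k ,
\end{equation}
or its backward counterpart. The operator $A$ is left as it is. The proof rests on two observations.

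First, the conjugated noise is a differential operator in disguise. It acts on the vector $(\eps^{|\beta|}\partial^\beta\Lambda^{-1}w)_{|\beta|\le3}$ as a transport operator plus a matrix that is bounded in $W^{2,\infty}$. The energy estimate for \eqref{intro:reg} is therefore uniform in $\eps$.

Second, $\Lambda^{-1}w$ has three derivatives, so it can be multiplied by any weak solution of \eqref{eq}. The noise in its equation differs from the true noise by
\[
E_kw=\big((\sigma_k^\eps-\sigma_k)\cdot\nabla+\nu_k^\eps-\nu_k\big)\Lambda^{-1}w .
\]
This is of size $\eps^2$, and each derivative costs $\eps^{-1}$. Hence $E_kw$ is bounded in $H^2$ and small in $H^1$, which is what the rough integral of $uE_kw$ needs in order to vanish in the limit.

Thus one estimate, Lemma \ref{lem:reg}, takes the place of the tensor equation, the blow-up, the support-preserving smoothing operators and the passage to the diagonal. We work only with Sobolev spaces on $\R^d$, and weak limits of solutions suffice. The price is a forcing term in the usual remainder estimate and a matrix-valued test function in the usual energy estimate. Apart from the Sobolev inequality and basic facts about rough paths, the only result we quote is Lions' theorem on linear parabolic equations.

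Several ingredients are borrowed. The remainder estimate of Section \ref{sec:rem} is that of \cite{BG,DGHT}, with a forcing term added and with a halving argument in the style of Davie \cite{Da}. The product rule for a regular factor is in \cite{FNS,HNS}. Obtaining the energy bound from the equation for the square, and existence from compactness, is the strategy of \cite{DGHT,HH}. Regularizing the coefficients of a dual problem is classical \cite{Ol}, and so is balancing a rate of mollification against the growth of higher norms \cite{BS}. What we believe to be new is the problem \eqref{intro:reg} and its use to prove a product formula with no extra regularity.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} contains the definitions and the two theorems. The general tools are proved in Section \ref{sec:analysis}. The regularized problem is solved in Section \ref{sec:energy}, and the product formula is derived in Section \ref{sec:product}. Uniqueness follows in Section \ref{sec:uniq}; existence, the It\^o formula and stability follow in Section \ref{sec:exist}.

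\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $I=[0,T]$. We write $\delta g_{st}=g_t-g_s$ and sum over repeated indices. A \emph{control} is a continuous superadditive function $\omega(s,t)\ge0$, defined for $s\le t$ in $I$. The norm of $H^j=W^{j,2}(\R^d)$, $j\in\mathbb Z$, is $|x|_j=|(1-\Delta)^{j/2}x|_{L^2}$. The norms of $W^{j,\infty}(\R^d)$ and of its dual are $|\cdot|_{j,\infty}$ and $|\cdot|_{-j,\infty}$. The energy space is $\Bc=C(I;L^2)\cap L^2(I;H^1)$.

Fix $\alpha\in(1/3,1/2]$. The lift of a smooth path $z:I\to\R^K$ is $Z=\delta z$, $\ZZ^{k\ell}_{st}=\int_s^tZ^k_{s\tau}\,\dd z^\ell_\tau$. A \emph{geometric rough path} $\Z=(Z,\ZZ)\in\mathscr C^\alpha_g$ is a limit of such lifts, in $1/\alpha$-variation for $Z$ and in $1/(2\alpha)$-variation for $\ZZ$. For $s\le\theta\le t$ it satisfies
\begin{equation}\label{chen}
Z_{st}=Z_{s\theta}+Z_{\theta t},\qquad
\ZZ^{k\ell}_{st}=\ZZ^{k\ell}_{s\theta}+\ZZ^{k\ell}_{\theta t}+Z^k_{s\theta}Z^\ell_{\theta t},\qquad
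\ZZ^{k\ell}_{st}+\ZZ^{\ell k}_{st}=Z^k_{st}Z^\ell_{st}.
\end{equation}
The function $\omega_\Z(s,t)=|Z|^{1/\alpha}_{1/\alpha\text{-var};[s,t]}+|\ZZ|^{1/(2\alpha)}_{1/(2\alpha)\text{-var};[s,t]}$ is a control; see \cite{FV,LQ}. By the triangle inequality, $\Z^n\to\Z$ implies $\omega_{\Z^n}\to\omega_\Z$ uniformly.

\subsection{Weak solutions}
A \emph{scale} is a family $\G_j=W^{j,p}(\R^d)$, $j\ge0$, where $p\in\{2,\infty\}$ and the functions take values in a Euclidean space. The dual of $\G_j$ is $\G_{-j}$. When the scale is unspecified, its norms are denoted by $|\cdot|_{\pm j}$.

Fix $\varrho\in C_c^\infty(\R^d)$ with integral $1$ and with vanishing moments of orders $1$ and $2$. Let $J_\eta\phi=\eta^{-d}\varrho(\cdot/\eta)*\phi$ for $0<\eta\le1$, and $J_\eta=0$ for $\eta>1$. On any scale, and for all $\eta>0$,
\begin{equation}\label{moll}
|J_\eta\phi|_i\lesssim\eta^{j-i}|\phi|_j\quad(0\le j\le i\le5),\qquad
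|\phi-J_\eta\phi|_j\lesssim\eta^{i-j}|\phi|_i\quad(0\le j\le i\le3),
\end{equation}
by Young's inequality and Taylor's formula.

A family $L=(L_k)_{k\le K}$ is \emph{admissible} if each $L_k$ is the transpose of an operator $L_k^*$ that is bounded from $\G_{j+1}$ to $\G_j$ for $j=0,1,2$. We write $|L|$ for the largest of these operator norms.

\begin{definition}\label{def:sol}
A two-index map $r$ with values in $\G_{-3}$ is \emph{negligible} if there are a control $\varpi$ and $\zeta>1$ such that $|r_{st}|_{-3}\le\varpi(s,t)^\zeta$ whenever $t-s$ is small enough. Let $L$ be admissible, and let $\mu:I\to\G_{-1}$ be continuous and of finite variation. A bounded path $g:I\to\G_{-0}$ \emph{solves} $\dd g=\dd\mu+L_kg\,\dd\Z^k$ if
\[
g^\natural_{st}:=\delta g_{st}-\delta\mu_{st}-Z^k_{st}L_kg_s-\ZZ^{k\ell}_{st}L_\ell L_kg_s
\]
is negligible.
\end{definition}

This is the notion of \cite{BG,HH} for the driver $(Z^kL_k,\ZZ^{k\ell}L_\ell L_k)$, the order of the factors being dictated by Chen's relation; see also Remark \ref{rem:cover}. It extends the classical notion. Indeed, suppose that $\Z$ lifts a smooth path $z$ and that $\delta g_{st}=\delta\mu_{st}+\int_s^tL_kg_\tau\,\dd z^k_\tau$ on $\G_1$. Substituting the equation into itself gives
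\begin{equation}\label{classical}
g^\natural_{st}=\int_s^tL_\ell\Big(\delta\mu_{s\tau}+\int_s^\tau L_k\,\delta g_{s\tau'}\,\dd z^k_{\tau'}\Big)\dd z^\ell_\tau .
\end{equation}
This is bounded in $\G_{-3}$ by a multiple of $(t-s)(t-s+|\mu|_{1\text{-var};[s,t]})$, so it is negligible.

\subsection{Assumptions on the coefficients and the main results}
Let
\[
A_tx=\partial_i(a^{ij}_t\partial_jx)+b^i_t\partial_ix+c_tx,\qquad L_k=\sigma_k\cdot\nabla+\nu_k .
\]

\begin{assumption}\label{ass}
The matrix $a$ is measurable and symmetric, and $m|\xi|^2\le a^{ij}\xi_i\xi_j\le M|\xi|^2$ with $0<m\le M$. Moreover $b\in L^{2r}(I;L^{2q})$ and $c\in L^r(I;L^q)$, where
\[
1\le r<\infty,\qquad \max(1,d/2)<q<\infty,\qquad \frac1r+\frac d{2q}\le1 .
\]
Finally, $\sigma_k\in W^{3,\infty}(\R^d;\R^d)$ and $\nu_k\in W^{2,\infty}(\R^d)$.
\end{assumption}

The family $L$ is then admissible for $p=2$ and $p=\infty$. To describe $A$, put $\gamma=d/(2q)<1$ and let $\kappa\in L^1(I)$ satisfy
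\begin{equation}\label{kappa}
\kappa_t\ge1+\big(|b_t|^2_{L^{2q}}+|c_t|_{L^q}\big)^{1/(1-\gamma)} .
\end{equation}
The right-hand side is integrable because $1/(1-\gamma)\le r$. Unless stated otherwise, $\kappa$ is equal to it. Set $\|x\|_t^2=|x|_1^2+\kappa_t|x|_0^2$.

\begin{lemma}\label{lem:A}
There is $C=C(m,M,d,q)$ such that, for almost every $t$ and all $x,y\in H^1$,
\begin{align}
|\la A_tx,y\ra|&\le C\|x\|_t\|y\|_t,\label{bounded}\\
\la A_tx,x\ra&\le-\tfrac m2\|x\|_t^2+C\kappa_t|x|_0^2.\label{garding}
\end{align}
In particular, $|A_tx|_{-1}\lesssim\kappa_t^{1/2}\|x\|_t$.
\end{lemma}

\begin{proof}
Let $n_t(x)=\kappa_t^{(1-\gamma)/2}|x|_{L^{2q/(q-1)}}$. H\"older's inequality gives
\[
|\la b_t\cdot\nabla x+c_tx,y\ra|\le\big(|x|_1+n_t(x)\big)n_t(y).
\]
By the Sobolev inequality, $n_t(x)\lesssim(\kappa_t^{1/2}|x|_0)^{1-\gamma}|x|_1^\gamma$. Hence $n_t(x)\le\eta|x|_1+C_\eta\kappa_t^{1/2}|x|_0$ for every $\eta>0$. Both inequalities follow by taking $\eta$ small.
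\end{proof}

Let $\Hc$ be the Hilbert space with squared norm $\int_I\|u_t\|_t^2\,\dd t$. The \emph{energy} of a path on an interval $I'\subset I$ is
\[
\Ec_{I'}(u)=\sup_{t\in I'}|u_t|_0^2+\int_{I'}\|u_t\|_t^2\,\dd t .
\]
Since $\kappa$ is integrable, $\Ec_I(u)$ is finite exactly when $u$ is bounded in $L^2$ and belongs to $L^2(I;H^1)$. In that case $Au\in L^1(I;H^{-1})$. A \emph{weak solution} of \eqref{eq} is a path of finite energy that solves $\dd u=Au\,\dd t+L_ku\,\dd\Z^k$ on the scale $(H^j)$. The following statements are Theorems 1 and 2 of \cite{HH}.

\begin{theorem}\label{thm1}
Let Assumption \ref{ass} hold, and let $\Z\in\mathscr C_g^\alpha$ and $u_0\in L^2$. Then \eqref{eq} has exactly one weak solution $u$, and $u\in\Bc$. Its square solves
\begin{equation}\label{ito}
\dd(u^2)=2uAu\,\dd t+(\sigma_k\cdot\nabla+2\nu_k)(u^2)\,\dd\Z^k
\end{equation}
on the scale $(W^{j,\infty})$, where $\la uAu,\phi\ra=\la Au,u\phi\ra$. Moreover
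\begin{equation}\label{bound}
\|u\|_\Bc\le C|u_0|_0 ,
\end{equation}
where $C$ depends only on $\alpha,d,K,r,q,T,m,M$ and on upper bounds for $\|b\|_{L^{2r}L^{2q}}$, $\|c\|_{L^rL^q}$, $\omega_\Z(0,T)$, $|\sigma|_{3,\infty}$ and $|\nu|_{2,\infty}$.
\end{theorem}

\begin{theorem}\label{thm2}
For fixed $m,M,r,q$, the map $(u_0,a,b,c,\sigma,\nu,\Z)\mapsto u$ is continuous from the set of data as above, with the topology of
\[
L^2\times L^\infty\times L^{2r}L^{2q}\times L^rL^q\times W^{3,\infty}\times W^{2,\infty}\times\mathscr C^\alpha_g,
\]
into $C(I;H^{-1}_{\rm loc})\cap L^2(I;L^2_{\rm loc})$.
\end{theorem}

\section{Analysis of rough partial differential equations}\label{sec:analysis}

\subsection{Remainder estimates}\label{sec:rem}
Fix a scale and an admissible family $L$. We allow the noise term to be $(L_kg+\pi_k)\,\dd\Z^k$, where $\pi$ is a controlled path with derivative $\pi'$. Given $g,\pi_k:I\to\G_{-0}$ and $\mu,\pi'_{k\ell}:I\to\G_{-1}$, put
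\begin{equation}\label{jets}
\begin{aligned}
g'_k&=L_kg+\pi_k,& g''_{k\ell}&=L_\ell g'_k+\pi'_{k\ell},\\
g^\sharp_{st}&=\delta g_{st}-Z^k_{st}g'_{k,s},& g^\natural_{st}&=g^\sharp_{st}-\delta\mu_{st}-\ZZ^{k\ell}_{st}g''_{k\ell,s},
\end{aligned}
\end{equation}
and $\pi^\sharp_{\ell,st}=\delta\pi_{\ell,st}-Z^k_{st}\pi'_{k\ell,s}$. For $\pi=\pi'=0$, the remainder $g^\natural$ is the one in Definition \ref{def:sol}.

\begin{proposition}\label{pro:rem}
Let $\omega\ge\omega_\Z$ be a control and $h=\omega(s,t)^\alpha$. Assume that $g^\natural$ is negligible and that, for all $s\le t$,
\begin{gather*}
|g_t|_{-0}+|\pi_t|_{-0}+|\pi'_t|_{-1}\le G,\\
|\delta\pi_{st}|_{-2}+|\delta\pi'_{st}|_{-3}\le Gh,\qquad
|\delta\mu_{st}|_{-1}+|\pi^\sharp_{st}|_{-3}\le Gh^2 .
\end{gather*}
Then, with $C$ depending only on $\alpha$, the dimensions and an upper bound for $|L|$,
\begin{equation}\label{rem}
|\delta g_{st}|_{-1}\le CGh,\qquad|g^\sharp_{st}|_{-2}\le CGh^2,\qquad|g^\natural_{st}|_{-3}\le CGh^3 .
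\end{equation}
\end{proposition}

\begin{proof}
Let $\varpi,\zeta$ be as in Definition \ref{def:sol}. We may replace $\omega$ by $\omega+\iota(\varpi+t-s)$ and let $\iota\downarrow0$ at the end. Then $h>0$ for $s<t$, and
\[
\psi(x):=\sup\{|g^\natural_{st}|_{-3}:\omega(s,t)\le x\}=O(x^\zeta)\quad\text{as }x\to0 .
\]
We may also assume $\zeta\le3\alpha$. Note that $|g'|_{-1}+|g''|_{-2}\lesssim G$.

Fix $s\le\theta\le t$ and $\lambda\ge1$, and put $\eta=\lambda h$. Split a test function as $J_\eta\phi+(\phi-J_\eta\phi)$. On the first part use $g^\sharp=\delta\mu+\ZZ g''+g^\natural$ and $\delta g=Zg'+g^\sharp$. On the second use $g^\sharp=\delta g-Zg'$ and $|\delta g|_{-0}\le2G$. The first part is present only when $h\le\eta\le1$, so \eqref{moll} gives
\begin{equation}\label{interp}
|g^\sharp_{s\theta}|_{-2}\lesssim\lambda^2Gh^2+\frac{|g^\natural_{s\theta}|_{-3}}{\lambda h},\qquad
|\delta g_{s\theta}|_{-1}\lesssim\lambda Gh+\frac{|g^\natural_{s\theta}|_{-3}}{(\lambda h)^2}.
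\end{equation}
By \eqref{chen},
\[
g^\natural_{st}-g^\natural_{s\theta}-g^\natural_{\theta t}
=Z^\ell_{\theta t}\big(L_\ell g^\sharp+\pi^\sharp_\ell\big)_{s\theta}
+\ZZ^{k\ell}_{\theta t}\big(L_\ell L_k\delta g+L_\ell\delta\pi_k+\delta\pi'_{k\ell}\big)_{s\theta}.
\]
Inserting \eqref{interp}, we obtain
\begin{equation}\label{split}
|g^\natural_{st}|_{-3}\le(1+C/\lambda)|g^\natural_{s\theta}|_{-3}+|g^\natural_{\theta t}|_{-3}+C\lambda^2Gh^3 .
\end{equation}
Choose $\theta$ with $\omega(s,\theta)=\omega(\theta,t)$. Both are then at most $\omega(s,t)/2$, whence
\[
\psi(x)\le(2+C/\lambda)\,\psi(x/2)+C\lambda^2Gx^{3\alpha}.
\]
Take $\lambda$ so large that $2+C/\lambda<2^\zeta$ and iterate. This gives $\psi(x)\le C_\zeta Gx^{3\alpha}$. We may therefore repeat the iteration with $\zeta=3\alpha$, and the constant no longer depends on the original $\zeta$. This proves the last bound in \eqref{rem}. The other two follow from \eqref{interp} with $\theta=t$.
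\end{proof}

Since $2\alpha\le1$, a bound $|\delta\mu|_{-1}\lesssim\omega$ implies the hypothesis on $\mu$, with a constant depending on $\omega(0,T)$. We use this without further comment.

\begin{remark}\label{rem:cover}
In \cite{HH}, the remainder is only required to be negligible on each interval of a countable covering of $I$. For $u\in\Bc$ this defines the same solutions. Indeed, let $U$ be the set of times near which $u^\natural$ is negligible. One and the same bound $|u^\natural|_{-3}\le C\omega^{3\alpha}$ holds on all compact intervals in $U$, by Proposition \ref{pro:rem}. By continuity it holds on the closure of each component of $U$, and \eqref{split} carries such a bound across a common endpoint of two components. So $I\setminus U$ has no isolated point. It is closed and consists of endpoints of the covering intervals, so it is countable and therefore empty.
\end{remark}

\subsection{Bilinear expressions}
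Let $Q$ be a bilinear map from $L^2\times L^2$ into a Banach space. Denote by $[Q]_n$ the least constant such that
\[
|Q(x,y)|\le[Q]_n|x|_{-i}|y|_{-j}\qquad\text{for all integers $i,j\ge0$ with }i+j\le n.
\]
If it is finite, $Q$ extends by continuity to these spaces. Given admissible families $L$ and $\tilde L$ on $(H^j)$, set
\[
D_kQ(x,y)=Q(L_kx,y)+Q(x,\tilde L_ky).
\]
Then $[D_kQ]_{n-1}\lesssim[Q]_n$ for $n\le3$.

\begin{lemma}\label{lem:bil}
Let $u,w$ solve $\dd u=f\,\dd t+L_ku\,\dd\Z^k$ and $\dd w=\tilde f\,\dd t+\tilde L_kw\,\dd\Z^k$ on $(H^j)$, with $f,\tilde f\in L^1(I;H^{-1})$. Let $\omega$ be a control with $\omega(s,t)\ge\omega_\Z(s,t)+\int_s^t(|f|_{-1}+|\tilde f|_{-1})\,\dd\tau$, and let $h=\omega(s,t)^\alpha$. Then
\begin{align}
|\delta Q(u,w)_{st}|&\lesssim[Q]_1h,\label{b1}\\
|\delta Q(u,w)_{st}-Z^k_{st}D_kQ(u_s,w_s)|&\lesssim[Q]_2h^2,\label{b2}
\end{align}
and
\begin{equation}\label{b3}
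\Big|\delta Q(u,w)_{st}-\int_s^t\big(Q(f,w)+Q(u,\tilde f)\big)\dd\tau
-\big(Z^k_{st}D_kQ+\ZZ^{k\ell}_{st}D_kD_\ell Q\big)(u_s,w_s)\Big|\lesssim[Q]_3h^3 .
\end{equation}
The constants depend only on $\alpha$, the dimensions, and upper bounds for $|L|$, $|\tilde L|$, $\omega(0,T)$, $\sup|u|_0$ and $\sup|w|_0$.
\end{lemma}

\begin{proof}
Both paths satisfy \eqref{rem}. Omitting the indices $st$, the expressions in \eqref{b1} and \eqref{b2} are
\[
Q(\delta u,w_t)+Q(u_s,\delta w)\qquad\text{and}\qquad Q(u^\sharp,w_s)+Q(u_s,w^\sharp)+Q(\delta u,\delta w).
\]
Since $Z^kZ^\ell=\ZZ^{k\ell}+\ZZ^{\ell k}$, the expression in \eqref{b3} is
\[
Q(u^\natural,w_s)+Q(u_s,w^\natural)+Q(u^\sharp,\delta w)+Z^kQ(L_ku_s,w^\sharp)
-\int_s^t\big(Q(f_\tau,\delta w_{s\tau})+Q(\delta u_{s\tau},\tilde f_\tau)\big)\dd\tau .
\]
Each term is estimated directly by \eqref{rem}.
\end{proof}

\subsection{Compactness}
We write $u^n\rightharpoonup u$ if $u^n\to u$ weakly in $\Hc$ and $\la u^n_t,\phi\ra\to\la u_t,\phi\ra$ uniformly in $t$ for every $\phi\in L^2$. This implies $\Ec_I(u)\le\liminf\Ec_I(u^n)$.

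\begin{lemma}\label{lem:comp}
Let $u^n$ solve $\dd u^n=\Ac^nu^n\,\dd t+L^n_ku^n\,\dd\Z^{n,k}$ on $(H^j)$, with $\sup_n\Ec_I(u^n)<\infty$. Assume that:
\begin{enumerate}
\item $\Z^n\to\Z$ in $\mathscr C^\alpha_g$;
\item $\Ac^n$ and $\Ac$ satisfy \eqref{bounded} with the same $\kappa$ and $C$, and $\Ac^n_t\to\Ac_t$ in $\mathcal L(H^1,H^{-1})$ for almost every $t$;
\item $L^n$ and $L$ are admissible, $\sup_n|L^n|<\infty$, and $(L_k^n)^*\phi\to L_k^*\phi$ in $H^1$ for every Schwartz function $\phi$.
\end{enumerate}
Then $u^n\rightharpoonup u$ along a subsequence, where $u$ is weakly continuous in $L^2$ and solves $\dd u=\Ac u\,\dd t+L_ku\,\dd\Z^k$.
\end{lemma}

\begin{proof}
Along a subsequence, the functions $t\mapsto\|u^n_t\|_t$ converge weakly in $L^2(I)$. Therefore the controls
\[
\omega_n(s,t)=\omega_{\Z^n}(s,t)+\int_s^t\kappa_\tau^{1/2}\|u^n_\tau\|_\tau\,\dd\tau
\]
converge pointwise to a control $\omega$. By the Cauchy--Schwarz inequality, $\sup_n\omega_n(s,t)\to0$ as $t-s\to0$. Proposition \ref{pro:rem} gives
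\[
|\delta u^n|_{-1}\lesssim\omega_n^\alpha,\qquad|u^{n,\natural}|_{-3}\lesssim\omega_n^{3\alpha}.
\]
By the first bound and the Arzel\`a--Ascoli theorem in a ball of $L^2$ with its weak topology, $u^n\rightharpoonup u$ along a further subsequence, and $u$ is weakly continuous.

Let $\phi$ be a Schwartz function. By (3) and density, $(L^n_k)^*(L^n_\ell)^*\phi\to L_k^*L_\ell^*\phi$ in $L^2$. By (2), the Cauchy--Schwarz inequality and dominated convergence, $\int_s^t\la(\Ac^n-\Ac)u^n,\phi\ra\,\dd\tau\to0$. Also $\int_s^t\la\Ac u^n,\phi\ra\,\dd\tau$ converges, by weak convergence in $\Hc$. Hence $\la u^{n,\natural}_{st},\phi\ra\to\la u^\natural_{st},\phi\ra$, and $|u^\natural|_{-3}\lesssim\omega^{3\alpha}$.
\end{proof}

\section{The energy inequality}\label{sec:energy}

We treat a forward and a backward problem together. In this section and the next, $\tilde A$ is either $A$ (the \emph{forward case}) or $-A^*$ (the \emph{backward case}), and
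\[
\tilde L_k=\sigma_k\cdot\nabla+\tilde\nu_k\qquad\text{for some }\tilde\nu_k\in W^{2,\infty}.
\]
Constants are independent of $\eps\in(0,1]$ unless indicated.

\subsection{The regularized noise}
Let $\Lambda=\Lambda_\eps$ be the Fourier multiplier with symbol $\big(\sum_{|\beta|\le3}(\eps\xi)^{2\beta}\big)^{1/2}$, which is comparable to $(1+\eps|\xi|)^3$. On every $H^j$, the operator $\Lambda^{-1}$ is a self-adjoint contraction that converges strongly to the identity as $\eps\to0$. Put
\[
Rx=\big(\eps^{|\beta|}\partial^\beta\Lambda^{-1}x\big)_{|\beta|\le3}.
\]
By Plancherel's theorem $R^*R=\id$. Thus $R$ is an isometry and $R^*$ is a contraction for each of the norms $|\cdot|_j$ and $\|\cdot\|_t$. With $\sigma^\eps=J_\eps\sigma$ and $\tilde\nu^\eps=J_\eps\tilde\nu$, define
\[
L^\eps_k=\Lambda(\sigma_k^\eps\cdot\nabla+\tilde\nu_k^\eps)\Lambda^{-1},\qquad
E_k=\Lambda^{-1}L_k^\eps-\tilde L_k\Lambda^{-1}.
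\]

\begin{lemma}\label{lem:reg}
\leavevmode
\begin{enumerate}
\item[(a)] There are matrix-valued functions $N_k$ with $|N_k|_{2,\infty}\lesssim1$ such that
\[
RL_k^\eps=(\sigma_k^\eps\cdot\nabla+N_k)R.
\]
In particular, $L^\eps$ is admissible with $|L^\eps|\lesssim1$, and $L_k^\eps$ is bounded from $H^1$ to $L^2$.
\item[(b)] For integers $i,j\ge0$ with $i+j\le2$, we have $|E_ky|_i\lesssim\eps^{2-i-j}|y|_{-j}$.
\item[(c)] As $\eps\to0$, $(L_k^\eps)^*\phi\to\tilde L_k^*\phi$ in $H^1$ for every Schwartz function $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply $\eps^{|\beta|}\partial^\beta$ to $(\sigma_k^\eps\cdot\nabla+\tilde\nu_k^\eps)\Lambda^{-1}x$. By Leibniz' rule, the result is $\sigma_k^\eps\cdot\nabla(Rx)_\beta$ plus a combination of components of $Rx$. The coefficients are constant multiples of components of
\[
\eps^{|\beta'|-1}\partial^{\beta'}\sigma_k^\eps\quad(1\le|\beta'|\le3)\qquad\text{and}\qquad
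\eps^{|\beta'|}\partial^{\beta'}\tilde\nu_k^\eps\quad(|\beta'|\le3).
\]
They are bounded in $W^{2,\infty}$ by \eqref{moll}. The remaining claims follow from $L_k^\eps=R^*(\sigma_k^\eps\cdot\nabla+N_k)R$.

(b) With $v=\Lambda^{-1}y$, we have $E_ky=(\sigma_k^\eps-\sigma_k)\cdot\nabla v+(\tilde\nu_k^\eps-\tilde\nu_k)v$. By \eqref{moll},
\[
|\sigma^\eps-\sigma|_{n,\infty}\lesssim\eps^{3-n},\qquad|\tilde\nu^\eps-\tilde\nu|_{n,\infty}\lesssim\eps^{2-n}\qquad(n\le2).
\]
Leibniz' rule and Plancherel's theorem give
\[
|E_ky|_i\lesssim\eps^{2-i}\sum_{n\le i+1}\eps^n|\nabla^nv|_0\lesssim\eps^{2-i}\big|(1+\eps|\xi|)^{i-2}\,\hat y\big|_{L^2}.
\]
It remains to note that $(1+\eps|\xi|)^{i-2}\le\eps^{-j}(1+|\xi|)^{-j}$.

(c) We have $(L_k^\eps)^*\phi=\Lambda^{-1}(\sigma_k^\eps\cdot\nabla+\tilde\nu_k^\eps)^*\Lambda\phi$. Here $\Lambda\phi\to\phi$ in $H^2$, $\sigma^\eps\to\sigma$ in $W^{2,\infty}$ and $\tilde\nu^\eps\to\tilde\nu$ in $W^{1,\infty}$.
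\end{proof}

\subsection{The main statement}

\begin{proposition}\label{pro:energy}
Let $\bar w\in L^2$ and $\eps\in(0,1]$. The equation
\begin{equation}\label{reg}
\dd w=\tilde Aw\,\dd t+L^\eps_kw\,\dd\Z^k
\end{equation}
has a solution $w^\eps$ on $(H^j)$, with $w^\eps_0=\bar w$ in the forward case and $w^\eps_T=\bar w$ in the backward case, such that
\begin{equation}\label{energy}
\Ec_I(w^\eps)\le C|\bar w|_0^2 .
\end{equation}
The constant is as in Theorem \ref{thm1}, with $\tilde\nu$ in place of $\nu$. In particular it does not depend on $\eps$.
\end{proposition}

We use Lions' theorem in the following form \cite[Chap.~3]{LM}. Let $B_t\in\mathcal L(H^1,H^{-1})$ be weakly measurable and bounded in $t$, and suppose that $\la B_tx,x\ra\le-c_1|x|_1^2+c_2|x|_0^2$ with $c_1>0$. Then $\partial_tw=B_tw$ has a solution in $L^2(I;H^1)\cap H^1(I;H^{-1})$ for each initial value in $L^2$. Elements of this space are continuous in $L^2$, and the usual product rule holds for the $L^2$ inner product of two of them.

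\subsection{Proof of Proposition \ref{pro:energy}}
\emph{Step 1: approximation.}
Let $\Z^n\to\Z$ be lifts of smooth paths. Define $A^n_t=A_t$ if $\kappa_t\le n$, and $A_t^n=m\Delta$ otherwise. These operators satisfy Lemma \ref{lem:A} with the same $\kappa$, and they are bounded in $\mathcal L(H^1,H^{-1})$ uniformly in $t$. Lions' theorem, applied after reversing time in the backward case, solves \eqref{reg} for the data $(A^n,\Z^n)$. By \eqref{classical}, this is also a solution in the sense of Definition \ref{def:sol}. If we prove \eqref{energy} for these solutions, Lemma \ref{lem:comp} gives the proposition as $n\to\infty$. From now on we drop the index $n$.

\emph{Step 2: the equation for the square.}
By Lemma \ref{lem:reg}(a), the vector $V=Rw$ satisfies
\[
\partial_tV=R\tilde Aw+\dot z^k(\sigma_k^\eps\cdot\nabla+N_k)V .
\]
For matrix-valued $\Phi$, put $\la g_t,\Phi\ra=\la V_t,\Phi V_t\ra$. The product rule and an integration by parts show that, for $\Phi\in W^{1,\infty}$,
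\[
\la\delta g_{st},\Phi\ra=\la\delta\mu_{st},\Phi\ra+\int_s^t\la g_\tau,\Gamma_k^*\Phi\ra\,\dd z^k_\tau ,
\]
where
\[
\la\mu_t,\Phi\ra=\int_0^t\big\la\tilde Aw,R^*(\Phi+\Phi^\top)Rw\big\ra\,\dd\tau,\qquad
\Gamma_k^*\Phi=-\partial_i(\sigma_k^{\eps,i}\Phi)+N_k^\top\Phi+\Phi N_k .
\]
The family $\Gamma$ is admissible on $(W^{j,\infty})$, with $|\Gamma|\lesssim1$. By \eqref{classical}, $g$ solves $\dd g=\dd\mu+\Gamma_kg\,\dd\Z^k$. By \eqref{bounded},
\[
|g_t|_{-0,\infty}\lesssim|w_t|_0^2,\qquad|\delta\mu_{st}|_{-1,\infty}\le\omega_\mu(s,t):=C\int_s^t\|w_\tau\|_\tau^2\,\dd\tau .
\]

\emph{Step 3: absorption.}
Let $I'=[s_0,t_0]$ satisfy $\omega_\Z(s_0,t_0)+\int_{I'}\kappa\le\eta\le1$, and put $S=\Ec_{I'}(w)$. We may assume $S>0$. Apply Proposition \ref{pro:rem} on $I'$ with $\pi=\pi'=0$ and
\[
G=C\eta^{-2\alpha}S,\qquad\omega=\omega_\Z+(\omega_\mu/G)^{1/(2\alpha)}\le2\eta .
\]
It gives $|g^\natural|_{-3,\infty}\lesssim\eta^\alpha S$. The terms $Z^k\Gamma_kg$ and $\ZZ^{k\ell}\Gamma_\ell\Gamma_kg$ obey the same bound. Test with the identity matrix and use $R^*R=\id$. For $s\le t$ in $I'$ we get
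\[
\Big||w_t|_0^2-|w_s|_0^2-2\int_s^t\la\tilde Aw,w\ra\,\dd\tau\Big|\lesssim\eta^\alpha S .
\]
In the forward case, take $s=s_0$ and use \eqref{garding}:
\[
|w_t|_0^2+m\int_{s_0}^t\|w_\tau\|_\tau^2\,\dd\tau\le|w_{s_0}|_0^2+C\eta^\alpha S .
\]
For a fixed small $\eta$, this yields $S\lesssim|w_{s_0}|_0^2$. In the backward case $\la\tilde Aw,w\ra=-\la Aw,w\ra$, and taking $t=t_0$ yields $S\lesssim|w_{t_0}|_0^2$ in the same way. Finally, $I$ can be cut into at most $1+\eta^{-1}(\omega_\Z(0,T)+\int_I\kappa)$ such intervals, and \eqref{energy} follows.\qed

\section{The product formula}\label{sec:product}

By Proposition \ref{pro:energy}, Lemma \ref{lem:reg} and Lemma \ref{lem:comp}, we have $w^\eps\rightharpoonup w$ along a sequence $\eps\to0$. The limit is weakly continuous, takes the prescribed value $\bar w$, satisfies \eqref{energy}, and solves
\[
\dd w=\tilde Aw\,\dd t+\tilde L_kw\,\dd\Z^k .
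\]
We call such a $w$ a \emph{limit solution}. The next result says that it can be multiplied by an arbitrary weak solution.

\begin{proposition}\label{pro:product}
Let $u$ be a weak solution of \eqref{eq} and let $w$ be a limit solution. Put $\hat L_k=\sigma_k\cdot\nabla+\nu_k+\tilde\nu_k$ and
\[
\la\mu_t,\phi\ra=\int_0^t\big(\la Au,\phi w\ra+\la\tilde Aw,\phi u\ra\big)\dd\tau .
\]
Then $\dd(uw)=\dd\mu+\hat L_k(uw)\,\dd\Z^k$ on the scale $(W^{j,\infty})$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:bil} to $u$ and $w^\eps$, with the families $L$ and $L^\eps$ and the control
\[
\omega_\eps(s,t)=\omega_\Z(s,t)+C\int_s^t\Big(\kappa_\tau^{1/2}\|u_\tau\|_\tau+\big(\kappa_\tau^{1/2}+\|u_\tau\|_\tau\big)\|w^\eps_\tau\|_\tau\Big)\dd\tau .
\]
Along a subsequence, $\tau\mapsto\|w^\eps_\tau\|_\tau$ converges weakly in $L^2(I)$, so $\omega_\eps$ converges pointwise to a control $\omega$. Write $h=\omega_\eps(s,t)^\alpha$. We use the bilinear maps
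\[
\la Q(x,y),\phi\ra=\la x,\phi\Lambda^{-1}y\ra,\qquad\la P_k(x,y),\phi\ra=\la x,\phi E_ky\ra .
\]

\emph{Step 1: the equation for fixed $\eps$.}
Since $\Lambda^{-1}$ gains three derivatives, $[Q]_3<\infty$ when $Q$ is given values in $(W^{3,\infty})^*$. This bound depends on $\eps$. Leibniz' rule gives $L_k^*(\phi v)+\phi\tilde L_kv=v\hat L_k^*\phi$. Taking $v=\Lambda^{-1}y$ and recalling that $\Lambda^{-1}L_k^\eps=\tilde L_k\Lambda^{-1}+E_k$, we obtain
\[
D_kQ=\hat L_kQ+P_k .
\]
This holds for $x\in H^{-i}$, $y\in H^{-j}$ and $\phi\in W^{i+1,\infty}$ whenever $i+j\le2$. Consequently
\[
D_kD_\ell Q=\hat L_\ell D_kQ+D_kP_\ell .
\]
Now set
\[
g^\eps=Q(u,w^\eps),\qquad\pi_k=P_k(u,w^\eps),\qquad\pi'_{k\ell}=D_kP_\ell(u,w^\eps).
\]
Then $D_kQ(u,w^\eps)$ and $D_kD_\ell Q(u,w^\eps)$ are the paths $g'_k$ and $g''_{k\ell}$ of \eqref{jets} for the family $\hat L$. By \eqref{b3}, the remainder $g^{\eps,\natural}$ of \eqref{jets} is negligible, the drift being
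\[
\la\mu^\eps_t,\phi\ra=\int_0^t\big(\la Au,\phi\Lambda^{-1}w^\eps\ra+\la\tilde Aw^\eps,\Lambda^{-1}(\phi u)\ra\big)\dd\tau .
\]

\emph{Step 2: uniform bounds.}
We have $|g^\eps_t|_{-0,\infty}\lesssim1$, and $|\delta\mu^\eps|_{-1,\infty}\lesssim\omega_\eps$ by \eqref{bounded}. By Lemma \ref{lem:reg}(b),
\[
|P_k(x,y)|_{-i,\infty}\lesssim\eps^{2-i-j}|x|_{-i}|y|_{-j}\qquad(i+j\le2).
\]
The cases $i+j\le1$ give
\begin{equation}\label{small}
|\pi_t|_{-0,\infty}\lesssim\eps^2,\qquad|\pi'_t|_{-1,\infty}\lesssim\eps .
\end{equation}
Moreover $[P_k]_2\lesssim1$ and $[D_kP_\ell]_1\lesssim1$, with values in $(W^{2,\infty})^*$. Hence \eqref{b1} and \eqref{b2} give
\[
|\delta\pi|_{-2,\infty}+|\delta\pi'|_{-2,\infty}\lesssim h,\qquad|\pi^\sharp|_{-2,\infty}\lesssim h^2 .
\]
All the hypotheses of Proposition \ref{pro:rem} thus hold with $G$ independent of $\eps$. Therefore
\[
|g^{\eps,\natural}_{st}|_{-3,\infty}\lesssim\omega_\eps(s,t)^{3\alpha}.
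\]

\emph{Step 3: the limit.}
For $\phi\in L^\infty$ and every $t$,
\[
\la g^\eps_t,\phi\ra=\la\Lambda^{-1}(\phi u_t),w^\eps_t\ra\to\la u_tw_t,\phi\ra .
\]
For $\phi\in W^{1,\infty}$, we have $\phi\Lambda^{-1}w^\eps\to\phi w$ weakly in $\Hc$ and $\Lambda^{-1}(\phi u)\to\phi u$ strongly in $\Hc$. So $\la\mu^\eps_t,\phi\ra\to\la\mu_t,\phi\ra$ by \eqref{bounded}. The terms containing $\pi$ and $\pi'$ vanish by \eqref{small}. Hence $\la g^{\eps,\natural}_{st},\phi\ra\to\la(uw)^\natural_{st},\phi\ra$ for every $\phi\in W^{3,\infty}$, and $|(uw)^\natural|_{-3,\infty}\lesssim\omega^{3\alpha}$.
\end{proof}

\section{Uniqueness}\label{sec:uniq}

\begin{proof}[Proof of Theorem \ref{thm1}, uniqueness]
By linearity, it suffices to consider a weak solution $u$ with $u_0=0$. Fix $t_0\in(0,T]$ and work on $[0,t_0]$. Let $w$ be a limit solution in the backward case, with
\[
\tilde\nu_k=\dv\sigma_k-\nu_k\in W^{2,\infty},\qquad w_{t_0}=u_{t_0}.
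\]
Test the product formula with $\phi=1$. The drift vanishes because $\tilde A=-A^*$. The noise terms vanish because $\hat L_k^*1=-\dv\sigma_k+\nu_k+\tilde\nu_k=0$. The increments of $\la u,w\ra$ are therefore negligible, and summing over fine partitions shows that $\la u,w\ra$ is constant. Hence $|u_{t_0}|_0^2=\la u_0,w_0\ra=0$.
\end{proof}

\section{Existence and stability}\label{sec:exist}

\begin{proof}[End of the proof of Theorem \ref{thm1}]
Let $u$ be a limit solution in the forward case, with $\tilde\nu=\nu$ and $\bar w=u_0$. It is a weak solution of \eqref{eq} and satisfies \eqref{energy}. Proposition \ref{pro:product} with $w=u$ is the It\^o formula \eqref{ito}. Testing \eqref{ito} with $\phi=1$ shows that $t\mapsto|u_t|_0^2$ is continuous. Since $u$ is weakly continuous in $L^2$, it is strongly continuous. Thus $u\in\Bc$, and \eqref{energy} gives \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
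Consider a convergent sequence of data. Let $u^n$ be the corresponding solutions and $u$ the solution for the limiting data. It suffices to show that every subsequence of $(u^n)$ has a further subsequence converging to $u$.

After extraction, $|b^n_t-b_t|_{L^{2q}}$ and $|c^n_t-c_t|_{L^q}$ tend to zero for almost every $t$, and are dominated by fixed functions in $L^{2r}(I)$ and $L^r(I)$ respectively. A single integrable $\kappa$ then satisfies \eqref{kappa} for all $n$ and for the limit. The energies of the $u^n$ are bounded by \eqref{bound}, so Lemma \ref{lem:comp} applies. The limit it provides is a weak solution with initial value $u_0$. By uniqueness, $u^n\rightharpoonup u$.

Let $\chi\in C_c^\infty(\R^d)$. Multiplication by $\chi$ is compact from $L^2$ to $H^{-1}$, so $\chi u^n\to\chi u$ in $C(I;H^{-1})$. The inequality $|x|_0^2\le|x|_{-1}|x|_1$ and the bound in $L^2(I;H^1)$ then give $\chi u^n\to\chi u$ in $L^2(I;L^2)$.
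\end{proof}

\end{document}
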